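\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{LW}{Lov\'asz--Woodall Theorem}

\begin{document}

\title{The Locality of the Lov\'asz--Woodall Theorem\\ and Optimal Distributed Weak Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Lov\'asz states that a hypergraph is 2-colorable if every $j\ge1$ of its edges cover more than $j$ vertices. We determine the locality of this theorem. If there are $m$ edges and every $j$ of them cover at least $(1+\varepsilon)j$ vertices, then 2-coloring takes $\Theta(\varepsilon^{-1}\log(\varepsilon m))$ rounds of the LOCAL model, with or without randomness, whenever $\varepsilon\le1$ and $\varepsilon m$ is large. As a consequence, weak splitting on $n$ nodes with minimum edge size $\delta$ and maximum degree $r$ can be solved deterministically in $O(1+\log_{\delta/r}n)$ rounds as soon as $\delta>r$. This bound was previously known for $\delta\ge 2(r+1)$, and the hypothesis $\delta>r$ cannot be replaced by $\delta\ge r$. Our upper bounds follow from a general theorem on constraint systems, which also yields panchromatic colorings and randomized $O(\log\log n)$-round algorithms for unbounded degrees.
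\end{abstract}

\section{Introduction}

Let $V$ be a finite set of vertices and let $E$ be a family of $m$ non-empty subsets of $V$, called edges. A \emph{2-coloring} of the hypergraph $H=(V,E)$ colors the vertices red and blue so that every edge contains both colors. More generally, a coloring with $q$ colors is \emph{panchromatic} if every edge contains all $q$ colors. For $F\subseteq E$ we write $N(F)$ for the union of the edges in $F$. Throughout, $\delta$ is a lower bound on the size of the edges and $r$ is an upper bound on the degree of the vertices.

There are two classical ways to guarantee a 2-coloring. The first is the Local Lemma, which Erd\H{o}s and Lov\'asz~\cite{EL} introduced for this purpose and which requires the edges to be large enough. The second works for edges of every size and imposes a condition of Hall type. It is due to Lov\'asz~\cite{Lovasz} for two colors and to Woodall~\cite{Woodall} in general; see also~\cite{KW}.

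\begin{LW}
If $|N(F)|>(q-1)|F|$ for every non-empty $F\subseteq E$, then $H$ has a panchromatic $q$-coloring.
\end{LW}

In particular, counting incidences shows that $H$ is 2-colorable whenever $\delta>r$.

In distributed computing, hypergraph 2-coloring is known as \emph{weak splitting}. Ghaffari, Kuhn and Maus~\cite{GKM} showed that, for edges of polylogarithmic size, it is complete for the class of problems with polylogarithmic sequential locality. Bamberger, Ghaffari, Kuhn, Maus and Uitto~\cite{BGKMU} gave a polylogarithmic algorithm for $\delta\ge6r$. They also proved that, for fixed edge size, $\Omega(\log n)$ deterministic and $\Omega(\log\log n)$ randomized rounds are necessary even when $r=2$. General algorithms for the Local Lemma~\cite{FG,RG,FGHMN} come within a polynomial of these lower bounds when the edges are large enough. Chang and Pettie~\cite{CP} conjectured that on bounded-degree graphs the Local Lemma, under a polynomial criterion, can in fact be solved in $O(\log\log n)$ randomized rounds.

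The deterministic lower bound was matched by Brandt, Maus, Narayanan, Schager and Uitto~\cite{BMNSU}. They proved a local version of Hall's theorem and deduced an $O(\log_{\delta/r}n)$-round algorithm for weak splitting when $\delta\ge2(r+1)$. The factor of two is inherent in reserving two private vertices for every edge, one of each color: for $r<\delta<2r$ there may be fewer than $2m$ vertices in total. The colorings promised by Lov\'asz's theorem in this range let a vertex serve several edges at once, so it is natural to ask whether they can still be found in logarithmic time. For a concrete case, take edges of size four and vertices of degree three. Neither the algorithm of~\cite{BMNSU} nor the symmetric Local Lemma applies.

We answer this question affirmatively. More precisely, we determine the distributed complexity of Lov\'asz's theorem as a function of the slack in its hypothesis, with no assumption on degrees. The main step is to show that every edge has in its vicinity a partial coloring that satisfies this edge and \emph{every other edge that it touches}. Such partial colorings can be laid on top of one another in any order, so the edges can compute them without coordination.

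Our results stop where the Hall-type condition stops. They do not cover $k$-regular $k$-uniform hypergraphs with $k\ge4$, which are also 2-colorable~\cite{Thomassen,HY}, nor the much larger degrees allowed by the Local Lemma. In particular, they do not resolve the conjecture of Chang and Pettie in general.

\section{Statement of Results}

We give three increasingly general upper bounds, Theorems~\ref{thm:two}--\ref{thm:main}, followed by the lower bounds of Theorems~\ref{thm:lower} and~\ref{thm:threshold}. A randomized application, Theorem~\ref{thm:random}, appears in Section~\ref{sec:random}.

\subsection{Setup}

We work in the LOCAL model~\cite{Linial} on the \emph{incidence graph} of $H$. Its $n$ nodes are the vertices and the edges of $H$, and $v$ is adjacent to $e$ iff $v\in e$. Nodes have distinct identifiers and exchange messages of unbounded size with their neighbors in synchronous rounds. In the end every vertex outputs its color. The nodes know the parameters in each theorem. For $m$, an upper bound suffices, in which case the running time refers to that bound.

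\begin{definition}
A hypergraph is \emph{$\lambda$-expanding} if $|N(F)|\ge\lambda|F|$ for every $F\subseteq E$.
\end{definition}

Every hypergraph is $(\delta/r)$-expanding, since $\delta|F|\le\sum_{e\in F}|e|\le r|N(F)|$. Our running times are expressed in terms of
\[
\Lambda(m,\varepsilon)=
\begin{cases}
\varepsilon^{-1}\log(2+\varepsilon m) & \text{if } 0<\varepsilon\le1,\\[2pt]
1+\log m/\log(1+\varepsilon) & \text{if } \varepsilon>1.
\end{cases}
\]

\subsection{Two Colors}

\begin{theorem}\label{thm:two}
For every $\varepsilon>0$, a $(1+\varepsilon)$-expanding hypergraph can be 2-colored deterministically in $O(\Lambda(m,\varepsilon))$ rounds. In particular, weak splitting can be solved in $O(1+\log_{\delta/r}n)$ rounds whenever $\delta>r$.
\end{theorem}

Two aspects of Theorem~\ref{thm:two} carry over to Theorems~\ref{thm:many} and~\ref{thm:main}.\medskip

\noindent{\bf Arbitrary degrees.} The implied constant is absolute. Degrees and edge sizes may be unbounded and non-uniform, and edges of size two are allowed in Theorem~\ref{thm:two}.\smallskip

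\noindent{\bf Arbitrary identifiers.} The algorithm only compares identifiers, so its running time does not depend on their range.

\subsection{Many Colors}

\begin{theorem}\label{thm:many}
For every $q\ge2$ and $\varepsilon>0$, a panchromatic $q$-coloring of a $(1+\varepsilon)(q-1)$-expanding hypergraph can be found deterministically in $O(\Lambda(m,\varepsilon))$ rounds.
\end{theorem}

The threshold $q-1$ on the expansion is best possible, as a single edge of size $q-1$ shows.

\subsection{A General Theorem}

Let every vertex $v$ have a finite non-empty domain $D_v$, and let every edge $e$ carry a constraint $C_e\subseteq\prod_{v\in e}D_v$, known to $e$. A partial assignment \emph{secures} $e$ if the values on $e$ belong to $C_e$ however the assignment is completed. The only property of colorings that we need is that, once one vertex of an edge has a value, any few others are enough to secure the edge.

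\begin{definition}
For an integer $c\ge1$, the constraint $C_e$ is \emph{$c$-repairable} if for every $T\subseteq e$ with $|T|=c+1$, every $v\in T$ and every $a\in D_v$, some assignment to $T$ gives $v$ the value $a$ and secures $e$.
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
Let $\varepsilon>0$. If all constraints are $c$-repairable and $H$ is $(1+\varepsilon)c$-expanding, then an assignment satisfying all constraints can be found deterministically in $O(\Lambda(m,\varepsilon))$ rounds.
\end{theorem}

Containing all $q$ colors is a $(q-1)$-repairable constraint, so Theorems~\ref{thm:two} and~\ref{thm:many} follow at once. Not-all-equal clauses with arbitrary signs are 1-repairable, so Theorem~\ref{thm:main} covers them as well.

\subsection{Matching Lower Bounds}

The running time in Theorem~\ref{thm:two} is optimal in both parameters.

\begin{theorem}\label{thm:lower}
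There is an absolute constant $K$ for which the following holds. Consider 2-coloring $(1+\varepsilon)$-expanding hypergraphs with at most $m$ edges.
\begin{enumerate}
\item[(i)] If $K/m\le\varepsilon\le1$, then every algorithm with success probability at least $19/20$ needs $\Omega(\varepsilon^{-1}\log(\varepsilon m))$ rounds. This holds even for edges of size at most $3$, degrees at most $K$, and identifiers in $\{1,\dots,m^3\}$.
\item[(ii)] If $1<\varepsilon\le m^{1/K}$, then every deterministic algorithm needs $\Omega(\log m/\log(1+\varepsilon))$ rounds.
\end{enumerate}
\end{theorem}

Without slack the problem can be global, even when a solution is promised to exist.

\begin{theorem}\label{thm:threshold}
For $k\in\{2,3\}$, finding a 2-coloring of a 2-colorable $k$-regular $k$-uniform hypergraph requires $\Omega(n)$ deterministic rounds.
\end{theorem}

\subsection{Comparison with the Distributed Hall Theorem}

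The algorithm of~\cite{BMNSU} finds around every node a subgraph of small diameter that satisfies Hall's condition, computes a matching in each such subgraph, and resolves overlaps by priority. We take this architecture from them. Hall subgraphs with capacities were recently used for approximate matching in~\cite{Matching}.

Our local solutions are not matchings but \emph{autarkies}, a notion from satisfiability due to Monien and Speckenmeyer~\cite{MS}. It is well known that autarkies are closed under composition; see Kullmann~\cite{Kullmann}. This is why sharing vertices between edges does no harm. What has to be shown is that expansion alone forces autarkies of small radius everywhere. We obtain them from the minimizers of a surplus function.

\section{Finding Autarkies Locally}

Throughout this section and the next, we assume the hypotheses of Theorem~\ref{thm:main}.

\begin{definition}
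An assignment to a set $W\subseteq V$ is an \emph{autarky} if it secures every edge that meets $W$.
\end{definition}

Let $G$ be the graph on $E$ in which two edges are adjacent if they share a vertex, and let $B_i(e)$ be the ball of radius $i$ around $e$ in $G$. Define $b_0=1$ and $b_{i+1}=\lceil(1+\varepsilon)b_i\rceil$, and let $L$ be the least integer with $b_L>m$.

Observe that $b_i\ge i+1$ and $b_{i+j}\ge(1+\varepsilon)^jb_i$. Using these with $i=\lceil1/\varepsilon\rceil$ gives
\[
L\le\lceil1/\varepsilon\rceil+\big\lceil\log_{1+\varepsilon}\max\{1,\varepsilon m\}\big\rceil ,
\]
while $i=0$ gives $L\le1+\log_{1+\varepsilon}m$. Hence $L=O(\Lambda(m,\varepsilon))$.

We first find, near any given edge, a part of $H$ that satisfies the Lov\'asz--Woodall condition using only vertices that appear nowhere else.

\begin{lemma}\label{lem:local}
For every $e\in E$ there are sets $R\subseteq B_L(e)$ and $W\subseteq N(R)$ such that $e\in R$, every edge meeting $W$ belongs to $R$, and
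\begin{equation}\label{eq:surplus}
|N(F)\cap W|\ge c|F|+1\qquad\text{for every non-empty }F\subseteq R .
\end{equation}
\end{lemma}

\begin{proof}
Write $B_i=B_i(e)$ and $\phi(X)=|N(X)|-c|X|$. Among all sets $X$ with $E\setminus B_L\subseteq X\subseteq E$, choose one that minimizes $\phi$ and, subject to this, is as large as possible. Let
\[
R=E\setminus X,\qquad W=N(R)\setminus N(X).
\]
Then $R\subseteq B_L$, and no edge of $X$ meets $W$. If $F\subseteq R$ is non-empty, the choice of $X$ gives
\[
0<\phi(X\cup F)-\phi(X)=|N(F)\cap W|-c|F| ,
\]
which is~\eqref{eq:surplus}.

It remains to prove that $e\in R$. Suppose that $e\in X$ and let $a_i=|X\cap B_i|$, so that $a_0=1$. Fix $0\le i<L$. The set $X'=X\setminus B_{i+1}$ still contains $E\setminus B_L$. Therefore $\phi(X)\le\phi(X')$, that is,
\[
|N(X)\setminus N(X')|\le c\,a_{i+1}.
\]
Every edge that meets an edge of $B_i$ lies in $B_{i+1}$. Thus $N(X\cap B_i)\subseteq N(X)\setminus N(X')$, and expansion gives
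\[
(1+\varepsilon)c\,a_i\le|N(X\cap B_i)|\le c\,a_{i+1}.
\]
Since the $a_i$ are integers, induction yields $a_L\ge b_L>m$, a contradiction.
\end{proof}

The next lemma is the combinatorial content of the Lov\'asz--Woodall theorem. We include the standard uncrossing proof for completeness.

\begin{lemma}\label{lem:forest}
Let $(S_g)_{g\in R}$ be a finite family of finite sets such that $|\bigcup_{g\in F}S_g|\ge c|F|+1$ for every non-empty $F\subseteq R$. Then there are sets $T_g\subseteq S_g$ of size $c+1$, and an ordering of $R$, such that each $T_g$ has at most one element in common with the union of its predecessors.
\end{lemma}

\begin{proof}
Choose sets $T_g\subseteq S_g$ of minimum total size subject to
\[
\psi(F):=\Big|\bigcup_{g\in F}T_g\Big|-c|F|\ge1\qquad\text{for every non-empty }F\subseteq R .
\]
Call $F$ \emph{tight} if $\psi(F)=1$. The function $\psi$ is submodular. So if $F$ and $F'$ are tight and intersect, then $\psi(F\cap F')+\psi(F\cup F')\le2$, and hence $F\cap F'$ is tight.

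Suppose that $|T_g|\ge c+2$ for some $g$. By minimality, for every $v\in T_g$ there is a tight set $F_v\ni g$ such that $v\notin T_h$ for all $h\in F_v\setminus\{g\}$. The set $F=\bigcap_{v\in T_g}F_v$ contains $g$ and is tight. Moreover, $T_g$ is disjoint from $T_h$ for every $h\in F\setminus\{g\}$. Since $\psi(\emptyset)=0$, we get
\[
1=\psi(F)=|T_g|-c+\psi(F\setminus\{g\})\ge2 ,
\]
a contradiction. As $\psi(\{g\})\ge1$, it follows that $|T_g|=c+1$ for every $g$.

If the incidence graph of the sets $T_g$ had a cycle through $j$ of them, then their union would have at most $(c+1)j-j=cj$ elements, which is impossible. So this graph is a forest. Root each of its trees at an element and order the sets by depth. The only element that a set can share with its predecessors is its parent.
\end{proof}

\begin{lemma}\label{lem:autarky}
For every $e\in E$ there is an autarky whose domain meets $e$ and is contained in $N(B_L(e))$.
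\end{lemma}

\begin{proof}
Take $R$ and $W$ from Lemma~\ref{lem:local}. By~\eqref{eq:surplus}, the set $W$ meets $e$, and Lemma~\ref{lem:forest} applies to the sets $S_g=g\cap W$ for $g\in R$. Process the resulting sets $T_g$ in order. When we reach $T_g$, at most one of its vertices has a value. By repairability, we can give values to the others so as to secure $g$. Finally, give arbitrary values to the remaining vertices of $W$. The resulting assignment secures all edges of $R$, and no other edge meets $W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The algorithm has two steps.
\begin{enumerate}
\item Every edge $e$ chooses an autarky $\sigma_e$ whose domain $W_e$ meets $e$ and is contained in $N(B_L(e))$. It sends $\sigma_e$ and its own identifier to the vertices of $W_e$.
\item Every vertex $v$ outputs $\sigma_e(v)$, where $e$ has the greatest identifier among the edges with $v\in W_e$. If there is no such edge, $v$ outputs an arbitrary value.
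\end{enumerate}

The autarkies exist by Lemma~\ref{lem:autarky}. Whether an assignment to a subset of $N(B_L(e))$ is an autarky depends only on the constraints of the edges in $B_{L+1}(e)$. So $e$ can find $\sigma_e$ by exhaustive search after $2L+O(1)$ rounds, and deliver it in another $2L+1$ rounds. The total is $O(\Lambda(m,\varepsilon))$.

For correctness, fix an edge $g$. Among the edges $e$ for which $W_e$ meets $g$, take the one with the greatest identifier. Such edges exist because $W_g$ meets $g$. Every $v\in g\cap W_e$ outputs $\sigma_e(v)$, since any other domain containing $v$ also meets $g$. As $\sigma_e$ is an autarky and $W_e$ meets $g$, these values secure $g$. Thus $C_g$ is satisfied, whatever the other vertices of $g$ output. \qed

\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:threshold}}

For Theorem~\ref{thm:lower}(i) we follow Linial's argument for coloring trees~\cite{Linial}: a fast algorithm cannot distinguish an acyclic instance from an unsolvable one of large girth. We then stretch the instance by a factor of order $1/\varepsilon$. Let $D=10^5$.

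\begin{lemma}\label{lem:girth}
For every $\gamma$ there is a non-empty 3-uniform hypergraph $H_0$ of maximum degree at most $D$, whose incidence graph has no cycle of length at most $\gamma$, such that every red-blue coloring of its vertices leaves at least a tenth of its edges monochromatic.
\end{lemma}

\begin{proof}
Take $M$ vertices, with $M$ large, and $40M$ ordered triples whose entries are independent and uniform. Under a fixed coloring, each triple is monochromatic with probability at least $1/4$. By Hoeffding's inequality, fewer than $5M$ are monochromatic with probability at most $\exp(-5M/4)$. So with probability $1-o(1)$, each of the $2^M$ colorings leaves at least $5M$ triples monochromatic.

Delete every triple that has a repeated entry, lies on a cycle of length at most $\gamma$ in the incidence graph, or contains a vertex occurring more than $D$ times. The expected number of triples with a repeated entry is at most $120$. The expected number of cycles through $j\ge2$ triples is at most $(40M)^j(9/M)^j=360^j$. A given entry coincides with fewer than $120$ others on average, so by Markov's inequality the expected number of deletions of the third kind is at most $40M\cdot3\cdot120/D=0.144M$. Hence, for large $M$, at most $M$ triples are deleted with probability at least $1/2$. When both events hold, every coloring leaves at least $4M$ of the at most $40M$ remaining triples monochromatic.
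\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $\ell\ge0$ be the largest even integer with $\varepsilon(3D\ell+1)\le1$. Then $(6D+1)(\ell+1)>1/\varepsilon$.

Given a 3-uniform hypergraph $J$, construct $J^*$ as follows. For each edge $e$ and each $v\in e$, set $u_0=v$, add new vertices $u_1,\dots,u_\ell$ and the edges $\{u_{i-1},u_i\}$ for $1\le i\le\ell$, and replace $v$ by $u_\ell$ in $e$. We call the $3\ell+1$ edges arising from $e$ the \emph{gadget} of $e$. Since $\ell$ is even, if no edge of this gadget is monochromatic, then neither is the original edge $e$.

We claim that if $J$ has an acyclic incidence graph and maximum degree at most $D$, then $J^*$ is $(1+\varepsilon)$-expanding. It suffices to consider a connected family $F$ of edges of $J^*$, say with $a$ triples and $b$ pairs. By acyclicity, $|N(F)|=2a+b+1=|F|+a+1$. The pairs of $J^*$ form vertex-disjoint trees, one for each vertex of $J$, each with at most $D\ell$ pairs. The family $F$ uses pairs from at most $\max\{1,3a\}$ of these trees. Thus $|F|\le(a+1)(3D\ell+1)\le(a+1)/\varepsilon$, which proves the claim.

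Now let $\mathcal A$ be a $T$-round algorithm with success probability at least $19/20$, and put $s=\lceil T/(4\ell+2)\rceil+1$. Suppose, for contradiction, that
\begin{equation}\label{eq:size}
(3\ell+1)(3D)^{s+1}\le m .
\end{equation}
Take $H_0$ from Lemma~\ref{lem:girth} with $\gamma=4s+4$. Run $\mathcal A$ on $H_0^*$ with parameters $m,\varepsilon$ and with independent uniform identifiers from $\{1,\dots,m^3\}$. A vertex whose output is undefined is colored arbitrarily.

Fix an edge $e$ of $H_0$ and let $J$ consist of the edges in $B_s(e)$ and their vertices. Its incidence graph has radius at most $2s+1$ and no cycle of length at most $\gamma$, so it is acyclic. Also, $J$ has at most $(3D)^{s+1}$ edges. By the claim and~\eqref{eq:size}, $J^*$ is a valid input for $\mathcal A$. It has at most $4m$ nodes, so their identifiers are distinct with probability at least $1-8/m$.

In the incidence graph of $H_0^*$, the gadgets of edges outside $J$ are at distance at least $s(4\ell+2)\ge T+2$ from the gadget of $e$. So the outputs on the gadget of $e$ have the same distribution in $H_0^*$ as in $J^*$. Therefore $e$ is monochromatic with probability at most $1/20+8/m$. This is less than $1/10$ when $K$ is large, as $m\ge K$. Since $e$ was arbitrary, this contradicts Lemma~\ref{lem:girth}.

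Hence~\eqref{eq:size} fails. As $3\ell+1\le1/\varepsilon$, we get $(3D)^{s+1}>\varepsilon m$. For large $K$, this gives
\[
T\ge(4\ell+2)(s-2)=\Omega\big(\varepsilon^{-1}\log(\varepsilon m)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
We use the reduction of~\cite{BGKMU}. Orienting a $\Delta$-regular graph on $m$ nodes, $\Delta\ge3$, so that no node is a sink requires $\Omega(\log_\Delta m)$ deterministic rounds~\cite{BFH,CKP}. Let $\Delta=4\lceil1+\varepsilon\rceil$, and form a hypergraph whose vertices are the edges of the graph. Each node splits its incident edges into those leading to greater identifiers and those leading to smaller ones, and contributes the larger class as a hyperedge. Here $\delta\ge\Delta/2$ and $r=2$, so the hypergraph is $(1+\varepsilon)$-expanding. Given a 2-coloring, orient red edges towards the greater identifier and blue edges towards the smaller one. Every node then has an outgoing edge.
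\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Properly 2-coloring an even cycle requires a linear number of rounds~\cite{Linial}, which settles $k=2$.

For $k=3$, delete a line $\{x,y,z\}$ from the Fano plane. Coloring $x,y,z$ red and the other points blue is a 2-coloring of the six remaining lines. Conversely, $x,y,z$ have the same color in every 2-coloring of these lines, because the Fano plane is not 2-colorable. Take $2t$ disjoint copies, indexed modulo $2t$, and add the edges $\{y_i,z_i,x_{i+1}\}$. The result is 3-regular, 3-uniform and 2-colorable. In each of its 2-colorings the colors of $x_1,\dots,x_{2t}$ alternate. A cycle of length $2t$ can simulate this hypergraph with constant overhead, so the same lower bound applies.
\end{proof}

\section{Application to Randomized Splitting}\label{sec:random}

\subsection{Earlier Works and Statement of Result}

Flin, Ghaffari, Halld\'orsson, Maus and Nolin~\cite{FGHMN} solve the Local Lemma in $\mathrm{poly}(\log\log n)$ rounds for every dependency degree $d\ge2$, provided the event probabilities are less than $d^{-1000}$. This covers the instances below. For these instances we obtain $O(\log\log n)$, the running time conjectured in~\cite{CP}, and we do not need the degrees to be bounded. For fixed $\delta$ and $r$, this matches the randomized lower bound of~\cite{BGKMU}.

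\begin{theorem}\label{thm:random}
Fix $q\ge2$, $0<\varepsilon\le1$ and $a\ge1$. There is a constant $r_0$ such that, if $r\ge r_0$ and $\delta\ge(1+\varepsilon)(q-1)r$, then a panchromatic $q$-coloring can be found in $O(\log\log n)$ rounds with probability at least $1-n^{-a}$. The implied constant does not depend on $\delta$ or $r$.
\end{theorem}

\subsection{Applying the General Theorem}

We use the shattering method of Beck~\cite{Beck}. A sparse random coloring secures most edges while preserving expansion, and Theorem~\ref{thm:many} finishes the small components that remain.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Shrink every edge to exactly $k=\lceil(1+\varepsilon)(q-1)r\rceil$ vertices. Each edge then meets at most $\Delta=kr$ edges, counting itself. Let $G$ be the intersection graph of the shrunken edges.

Independently mark each vertex with probability $\eta=\varepsilon/8$, and give each marked vertex a uniformly random color. Call an edge \emph{atypical} if it has more than $2\eta k$ marked vertices, or if its marked vertices miss some color. By the Chernoff bound, this has probability at most
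\[
\exp(-\eta k/3)+q\exp(-\eta k/q)\le p:=(q+1)\exp\big(-\eta k/(3q)\big).
\]
Choose $r_0$ so that $\mathrm e\Delta^5p\le1/2$ whenever $r\ge r_0$. If $p\le n^{-a-1}$, then with probability at least $1-n^{-a}$ no edge is atypical, and any completion of the coloring works. So assume that $p>n^{-a-1}$. Then $k=O(\log n)$ and $\Delta=O(\log^2n)$.

Erase the colors of all vertices in atypical edges, and call an edge \emph{residual} if it meets an atypical edge. Every other edge contains all $q$ colors. Each edge now has at most $2\eta k$ colored vertices, and therefore at least
\[
(1-\varepsilon/4)k\ge(1+\varepsilon/2)(q-1)r
\]
uncolored ones. Hence the residual edges, restricted to the uncolored vertices, form a $(1+\varepsilon/2)(q-1)$-expanding hypergraph.

Let $s=\lceil(a+1)\log_2n\rceil$. Suppose that the residual edges induce a component $Q$ in $G$ with $|Q|\ge\Delta^2s$. Let $I$ be a maximal family of pairwise disjoint atypical edges in $Q$. Every member of $Q$ is within distance two of $I$. It follows that $|I|\ge s$ and that $I$ is connected in $G^5$. So some $s$ pairwise disjoint atypical edges form a connected set in $G^5$. A graph with at most $n$ nodes and maximum degree at most $\Delta^5$ has at most $n(\mathrm e\Delta^5)^s$ connected sets of size $s$. Disjoint edges are atypical independently. Thus such a component $Q$ exists with probability at most
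\[
n(\mathrm e\Delta^5p)^s\le n2^{-s}\le n^{-a}.
\]

Otherwise, every component of the residual hypergraph has fewer than $\Delta^2s=O(\log^5n)$ edges. Apply Theorem~\ref{thm:many} to all components in parallel, with this bound in place of $m$ and with slack $\varepsilon/2$, and color any remaining vertices arbitrarily. This takes $O(\log\log n)$ rounds.
\end{proof}

\end{document}
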